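\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\hypersetup{colorlinks,allcolors=blue}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\co}{co}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{Sharp Bounds and Unit Fidelity for Quantum State Transfer with a Generalized Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

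\begin{document}
\maketitle

\begin{abstract}
Shi showed that the quantum walk generated by $L_k=A+kD$ transfers a state with fidelity $1-\ep$ when $k$ is large in terms of $\ep$, for certain graphs in which the sender and receiver have one degree and all other vertices have another. We prove a smaller threshold, with the optimal exponent of $\ep$, and allow the other degrees to vary. We also determine the limiting fidelity as $k\to\pm\infty$ for every connected graph. For Shi's graphs we prove a dichotomy: either no $k$ gives peak fidelity $1$, or all transcendental $k$ and all but finitely many integers $k$ do, and we characterize the two cases. On a path of any length, every integer $|k|\ge3$ gives peak fidelity $1$ between the endpoints, and $3$ is best possible. Finally, we show that the earlier threshold can fail for one sign of $k$, and give a valid replacement.
\end{abstract}

\paragraph{Keywords:} Quantum state transfer, Pretty good state transfer, Generalized Laplacian.
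\paragraph{MSC:} 05C50, 81P45

\section{Introduction}

A continuous-time quantum walk describes a single excitation in a spin network, and the state transfer problem asks how much of it can be moved from a vertex $u$ to a vertex $v$ \cite{bose,godsil}. For the adjacency matrix and the Laplacian, the fidelity between the ends of a path comes arbitrarily close to $1$ only for special lengths \cite{gkss,bcgs}. A standard remedy is to place loops of weight $Q$ at $u$ and $v$. Lin, Lippner, and Yau \cite{lly} analyzed the limit $Q\to\infty$. Quantitative bounds were given by Kirkland and van Bommel for paths \cite{kvb}, and by Lippner and Shi for graphs with an involution \cite{ls1} and for sufficiently cospectral pairs \cite{ls2}. Recent work obtains fast transfer by moving the loops or by attaching weak edges \cite{ls3,kt}.

A second line of work seeks peak fidelity exactly $1$ at a fixed weight. Kempton, Lippner, and Yau \cite{kly} obtained this on paths for transcendental $Q$. Eisenberg, Kempton, and Lippner \cite{ekl} gave a sufficient trace condition for general cospectral pairs, and parity obstructions appear in \cite{kly,vb}. Transcendental weights are used there, and again in \cite{ballif}, to make certain polynomials irreducible. Some restriction on the weight is necessary, since a dense set of weights fails on paths \cite{kvb}.

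The generalized Laplacian
\[
L_k=A+kD,\qquad k\in\R,
\]
where $A$ and $D$ are the adjacency and degree matrices, was realized in a Heisenberg spin model by Duda, McLaughlin, and Wong \cite{dmw}. Perfect state transfer for this family is studied in \cite{omp}. Shi \cite{shi} considered \emph{two-degree graphs}, by which we mean that $u,v$ have degree $d_1$ and all other vertices have degree $d_2\ne d_1$. On such a graph $L_k$ acts as a pair of loops of weight $Q=k(d_1-d_2)$, so \cite{ls2} yields an explicit $k$ with fidelity above $1-\ep$.

We improve this result in its hypotheses, its bound, and its conclusion. Theorem~\ref{thm:bound} lets the other degrees vary and lowers the threshold of \cite{shi,ls2}. For a cospectral pair in a graph of maximum degree $m$, the required weight drops from order $m^{3/2}/\sqrt\ep$ to order $m+\sqrt{m/\ep}$. Theorem~\ref{thm:limit} gives the limiting fidelity with no assumption on degrees. Theorem~\ref{thm:dichotomy} decides exactly when $1-\ep$ can be replaced by $1$ in a two-degree graph, including the cases left undecided by \cite{ekl,vb}, and shows that all large integers $k$ then work. For paths, $k=3$ already suffices (Theorem~\ref{thm:path}).

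Section~\ref{sec:prelim} fixes notation and collects the tools. Section~\ref{sec:high} treats general degrees. Section~\ref{sec:unit} treats unit fidelity and ends with three examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Quantum Walks and Peak Fidelity}

Throughout, $G=(V,E)$ is a connected simple graph on $n\ge3$ vertices, with maximum degree $m$ and spectral radius $\rho=\|A\|\le m$. We fix distinct vertices $u,v$ at distance $d$, and write $W=V\setminus\{u,v\}$ and $E_x=e_xe_x^\top$. The Hamiltonian $-L_k$ gives the evolution $U(t)=e^{itL_k}$ and the \emph{peak fidelity}
\[
F(k)=\sup_{t>0}|U(t)_{u,v}|.
\]
The equality $F(k)=1$ is known as \emph{pretty good state transfer}. The peak fidelity is unchanged if we add a multiple of $I$ to the generator or multiply it by a nonzero real number. If $G$ is bipartite, changing signs on one part conjugates $L_k$ to $-L_{-k}$, so $k$ and $-k$ give the same $|U(t)_{u,v}|$.

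\subsection{Conditions for Unit Fidelity}

We use the following standard consequence of Kronecker's approximation theorem.

\begin{lemma}[\cite{bcgs,kly}]\label{lem:kron}
Let $\theta_j\in\R$, $\sigma_j=\pm1$ and $w_j>0$, with $\sum_jw_j=1$. Then $\sup_{t>0}|\sum_j\sigma_jw_je^{it\theta_j}|=1$ if and only if $\prod_j\sigma_j^{l_j}=1$ for all integers $l_j$ with $\sum_jl_j\theta_j=0$ and $\sum_jl_j=0$.
\end{lemma}

The $\theta_j$ need not be distinct. Equal values with equal signs can be merged, and equal values with opposite signs make both conditions fail.

\subsection{Cospectrality for General Degrees}

Let $M=A+Y$, where $Y$ is real and diagonal with entries $y_w$. Split $V$ into $\{u,v\}$ and $W$, and put
\[
M=\begin{pmatrix}M_0&B^\top\\ B&C\end{pmatrix},\qquad Z(\lambda)=M_0+B^\top(\lambda-C)^{-1}B .
\]
Call a walk \emph{inner} if all its interior vertices lie in $W$. Products over the interior vertices of a walk are taken with multiplicity. The next lemma is the Schur complement form of the walk expansion used in \cite{lly,ls2}.

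\begin{lemma}\label{lem:schur}
The $\{u,v\}$ block of $(\lambda-M)^{-1}$ is $(\lambda-Z(\lambda))^{-1}$. If $\lambda$ is not an eigenvalue of $C$, restriction to $\{u,v\}$ maps $\ker(M-\lambda)$ bijectively onto $\ker(Z(\lambda)-\lambda)$. If $y_u=y_v=0$ and $|\lambda-y_w|>\rho$ for all $w\in W$, then
\begin{equation}\label{eq:walks}
Z_{xx'}(\lambda)=\sum_{P}\ \prod_{w\text{ interior to }P}\frac1{\lambda-y_w},
\end{equation}
where $P$ runs over the inner walks of positive length from $x$ to $x'$.
\end{lemma}

\begin{proof}
The first two claims follow by eliminating the coordinates in $W$. The third is the Neumann series of $((\lambda-Y_W)-A_W)^{-1}$, where the subscript denotes restriction to $W$.
\end{proof}

Write $Z^0$ for the matrix $Z$ when $Y=0$. For $M_Q=A+Q(E_u+E_v)$ we have $Z=Z^0+QI$, and so
\begin{equation}\label{eq:diag}
(x-M_Q)^{-1}_{uu}-(x-M_Q)^{-1}_{vv}=\frac{Z^0_{uu}(x)-Z^0_{vv}(x)}{\det(x-Q-Z^0(x))}.
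\end{equation}
The \emph{cospectrality} $\co(u,v)$ of \cite{lly} is the largest $c\le\infty$ such that $(A^\ell)_{uu}=(A^\ell)_{vv}$ for all $\ell\le c$. When the degrees vary, walks must be weighted by the degrees they visit.

\begin{definition}\label{def:c}
Suppose that $u,v$ are the only vertices of degree $\delta$. For $x,x'\in\{u,v\}$ let
\[
\Omega^\ell_{xx'}(z)=\sum_P\ \prod_{w\text{ interior to }P}\frac1{z-\deg w},
\]
summed over the inner walks of length $\ell$ from $x$ to $x'$. The \emph{degree cospectrality} is the largest $c\le\infty$ such that $\Omega^\ell_{uu}=\Omega^\ell_{vv}$ as rational functions for $1\le\ell\le c$. We also set
\[
g=\min_{w\in W}|\delta-\deg w|,\qquad \tau=g^{d-1}\,|\Omega^d_{uv}(\delta)| .
\]
\end{definition}

If an automorphism exchanges $u$ and $v$, then $c=\infty$. If $\delta$ is the largest or smallest degree, then $\tau>0$. For $\ell\ge2$, the number of inner walks of length $\ell$ from $x$ to $x'$ is
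\begin{equation}\label{eq:count}
(Be_x)^\top A_W^{\ell-2}Be_{x'}\le\delta\rho^{\ell-2}.
\end{equation}

\begin{lemma}\label{lem:two}
In a two-degree graph, $L_k=M_Q+kd_2I$ with $Q=k(d_1-d_2)$. Moreover, $\tau$ is the number of shortest paths from $u$ to $v$, and $c=\co(u,v)$.
\end{lemma}

\begin{proof}
The first claim is \cite[Lemma 3.3]{shi}, and follows from $D=d_2I+(d_1-d_2)(E_u+E_v)$. Next, $\Omega^\ell_{xx'}(z)$ is $(z-d_2)^{1-\ell}$ times the number of inner walks, which gives $\tau$. Finally, expand \eqref{eq:diag} with $Q=0$ at $x=\infty$. The left side begins with the power $x^{-\co(u,v)-2}$ and, by \eqref{eq:walks}, the right side begins with $x^{-c-2}$.
\end{proof}

\section{High-Fidelity Transfer for General Degrees}\label{sec:high}

We first recall the bound to be improved.

\begin{theorem}[\cite{ls2,shi}]\label{thm:old}
In a two-degree graph with $c=\co(u,v)\ge d$, we have $F(k)>1-\ep$, with readout time below $2\pi(Q+m)^{d-1}$, whenever
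\[
Q=k(d_1-d_2)>16\,\ep^{-1/\min(2,\,c-d+1)}\,m^{1+\max\left(\frac12,\frac d{c-d+1}\right)} .
\]
\end{theorem}

\begin{theorem}\label{thm:bound}
Let $u,v$ be the only vertices of degree $\delta$, and suppose that $c\ge d$ and $\tau>0$. Put $K=|k|g$. Assume that $K\ge4\rho$ and that one of the following holds:
\begin{enumerate}[(a)]
\item $k(\delta-\deg w)>0$ for all $w\in W$;
\item $G$ is bipartite, and $\delta$ is its largest or smallest degree;
\item $K\ge4\delta(2\rho)^{d-1}/\tau$.
\end{enumerate}
Then there is a time $0<t_0<2\pi(K+\rho)^{d-1}/\tau$ at which
\[
|U(t_0)_{u,v}|\ge1-\frac{2\delta}{(K-\rho)^2}-\frac{\eta^2}2,\qquad
\eta=\frac{5\delta\rho^{c-1}}{\tau(K-\rho)^{c-d+1}},
\]
where $\eta=0$ if $c=\infty$.
\end{theorem}

\begin{proof}
Case (b) reduces to (a) by changing the sign of $k$ if necessary. We work with $M=L_k-k\delta I$, so that $y_u=y_v=0$ and $|y_w|=|k(\deg w-\delta)|\ge K$ on $W$. Let $\psi_j$ be real orthonormal eigenvectors of $M$, with eigenvalues $\lambda_j$.

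\emph{Step 1: localization.} By Weyl's inequality, two eigenvalues $\lambda_1,\lambda_2$ lie in $[-\rho,\rho]$, and $|\lambda_j|\ge K-\rho$ for $j\ge3$. For $x\in\{u,v\}$ we have $\sum_j\lambda_j^2\psi_j(x)^2=\|Me_x\|^2=\delta$. Hence
\begin{equation}\label{eq:tail}
\sum_{j\ge3}\psi_j(x)^2\le\beta,\qquad \sum_{j\ge3}|\psi_j(u)\psi_j(v)|\le\beta,\qquad\text{where }\beta=\frac{\delta}{(K-\rho)^2}.
\end{equation}

\emph{Step 2: the entries of $Z$.} For $|\lambda|\le\rho$ let $\kappa=\kappa(\lambda)=\min_{w\in W}|\lambda-y_w|$. Then $3\rho\le K-\rho\le\kappa\le K+\rho$. The walks of length $\ell$ contribute $k^{1-\ell}\Omega^\ell_{xx'}(\delta+\lambda/k)$ to \eqref{eq:walks}. The terms with $\ell\le c$ therefore cancel in $Z_{uu}-Z_{vv}$. The difference is zero if $c=\infty$, and otherwise \eqref{eq:count} gives
\begin{equation}\label{eq:detune}
|Z_{uu}(\lambda)-Z_{vv}(\lambda)|\le\sum_{\ell>c}2\delta\rho^{\ell-2}\kappa^{1-\ell}\le3\delta\rho^{c-1}\kappa^{-c}.
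\end{equation}
We claim that $Z_{uv}$ has no zero in $[-\rho,\rho]$, and that
\begin{equation}\label{eq:couple}
|Z_{uv}(\lambda)|\ge\tfrac13\tau\kappa^{1-d}\qquad\text{for }\lambda=\lambda_1,\lambda_2 .
\end{equation}

In case (a), $\lambda-y_w=\lambda+|y_w|>0$, so all terms of \eqref{eq:walks} are positive. If $d=1$, then $Z_{uv}\ge1=\tau$. If $d\ge2$, then $M_0=0$. Since $\lambda_1,\lambda_2$ are the two largest eigenvalues, they are nonnegative by interlacing. For $\lambda\ge0$ we have
\[
\lambda+|y_w|\le(K+\lambda)|y_w|/K=\kappa\,|\delta-\deg w|/g .
\]
Thus the shortest paths alone contribute at least $\tau\kappa^{1-d}$.

In case (c), put $R=-Y_W^{-1}$ and expand
\[
(\lambda-C)^{-1}=\sum_{j\ge0}R\,[(A_W-\lambda)R]^j .
\]
Here $\|R\|=1/K$ and $\|A_W-\lambda\|\le2\rho\le K/2$. The terms with $j<d-2$ contribute nothing to $Z_{uv}$. The term $j=d-2$, or the entry of $M_0$ if $d=1$, contributes $k^{1-d}\Omega^d_{uv}(\delta)=\pm\tau K^{1-d}$. The remaining terms contribute at most
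\[
\delta\sum_{j\ge d-1}(2\rho)^jK^{-j-1}\le2\delta(2\rho)^{d-1}K^{-d}\le\tfrac12\tau K^{1-d}
\]
in absolute value. So $|Z_{uv}|\ge\frac12\tau K^{1-d}$ on $[-\rho,\rho]$, which settles $d=1$. For $d\ge2$, \eqref{eq:count} gives $\tau\le\delta\rho^{d-2}$, so $K\ge2^{d+1}\rho$. Then $(\kappa/K)^{d-1}\ge1-(d-1)2^{-d-1}\ge\frac78$, and \eqref{eq:couple} follows.

\emph{Step 3: the gap.} Let $z_+(\lambda)>z_-(\lambda)$ be the eigenvalues of $Z(\lambda)$, so that
\[
z_+-z_-=\sqrt{(Z_{uu}-Z_{vv})^2+4Z_{uv}^2}.
\]
On $[-\rho,\rho]$ we have $\|Z'\|\le\|B\|^2/(K-2\rho)^2\le\frac14$. Hence each of $z_\pm$ is $\frac14$-Lipschitz and has at most one fixed point there. By Lemma~\ref{lem:schur}, each of $\lambda_1,\lambda_2$ is a fixed point of $z_+$ or $z_-$, and $\lambda_1\ne\lambda_2$ because $Z(\lambda)$ is never scalar. We may therefore assume $\lambda_1=z_+(\lambda_1)$ and $\lambda_2=z_-(\lambda_2)$. Then
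\[
2|Z_{uv}(\lambda_1)|\le z_+(\lambda_1)-z_-(\lambda_1)\le\tfrac54|\lambda_1-\lambda_2| .
\]
By \eqref{eq:couple}, the time $t_0=\pi/|\lambda_1-\lambda_2|$ is at most $\frac{15}8\pi(K+\rho)^{d-1}/\tau$.

\emph{Step 4: the fidelity.} The product of the two coordinates of a unit eigenvector of $Z$ for $z_\pm$ is $\pm Z_{uv}/(z_+-z_-)$. As $Z_{uv}$ has constant sign on $[-\rho,\rho]$, the numbers $\psi_1(u)\psi_1(v)$ and $\psi_2(u)\psi_2(v)$ have opposite signs. By \eqref{eq:detune} and \eqref{eq:couple}, $|Z_{uu}-Z_{vv}|\le2\eta|Z_{uv}|$ at $\lambda_1$ and at $\lambda_2$. Therefore
\[
|\psi_j(u)\psi_j(v)|\ge\frac{\psi_j(u)^2+\psi_j(v)^2}{2\sqrt{1+\eta^2}}\qquad(j=1,2).
\]
At time $t_0$ the first two terms of $\sum_je^{it\lambda_j}\psi_j(u)\psi_j(v)$ have the same phase. With \eqref{eq:tail} we obtain
\[
|U(t_0)_{u,v}|\ge\frac{1-\beta}{\sqrt{1+\eta^2}}-\beta\ge1-2\beta-\frac{\eta^2}2 .\qedhere
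\]
\end{proof}

\begin{corollary}\label{cor:threshold}
Let $u,v$ be as in Theorem~\ref{thm:bound}, and assume (a), (b) or (c). Then $F(k)>1-\ep$ whenever
\[
|k|g>\rho+\max\left\{3\rho,\ 2\sqrt{\frac\delta\ep},\ \Bigl(\frac{5\delta\rho^{c-1}}{\tau\sqrt\ep}\Bigr)^{\frac1{c-d+1}}\right\},
\]
where the last term is omitted if $c=\infty$.
\end{corollary}

\begin{proof}
Both error terms in Theorem~\ref{thm:bound} are less than $\ep/2$.
\end{proof}

\begin{rmk}
In a two-degree graph, $|k|g=|Q|$, $\tau\ge1$, and (a) says that $Q>0$. The threshold is then at most
\[
m+\max\Bigl\{3m,\ 2\sqrt{m/\ep},\ 5\,\ep^{-\frac1{2(c-d+1)}}\,m^{1+\frac{d-1}{c-d+1}}\Bigr\}.
\]
This is below the threshold of Theorem~\ref{thm:old} for all $c\ge d$ and $\ep\le1$. The exponent of $m$ is always smaller, and for $c=d$ the factor $\ep^{-1}$ becomes $\ep^{-1/2}$. Example~\ref{ex:sharp} shows that the order $\sqrt{\delta/\ep}$ is optimal as $\ep\to0$.
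\end{rmk}

Corollary 3.2 of \cite{shi} asserts that Theorem~\ref{thm:old} holds with $|Q|$ in place of $Q$. Its proof checks that the walk series converge. For $Q<0$, however, odd and even walks have opposite signs and can cancel. The next result shows that the assertion is false in general, and that exponential dependence on $d$ in (c) cannot be avoided. The two examples in \cite{shi} are bipartite and are not affected.

\begin{proposition}\label{prop:cancel}
For every large $j$ there is a two-degree graph with $d_1=2$, $d_2=3$, $d=12j+4$ and $\co(u,v)=\infty$, and a number $k\ge4^j-1$, such that $F(k)\le4/(k-3)^2$.
\end{proposition}

\begin{proof}
Put $a=4j+1$ and $b=3j+1$, so that $4b=3a+1$. In $K_4$ or $K_{3,3}$ with one edge deleted, call the ends of that edge terminals. Form one chain from $a$ copies of $K_4-e$ and another from $b$ copies of $K_{3,3}-e$, joining consecutive copies by an edge between unused terminals. Join one free terminal of each chain to $u$ and the other to $v$. The degrees and distance are as stated, and reversing both chains exchanges $u$ and $v$.

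Each copy splits into layers of sizes $1,2,1$ or $1,2,2,1$, and consecutive layers are completely joined. On normalized layer indicators, the adjacency matrices of the chains act as symmetric tridiagonal matrices of orders $3a$ and $3a+1$. The products of their superdiagonal entries are $2^a$ and $4^b$. Taking corner entries of the two resolvents gives
\[
Z^0_{uv}(x)=\frac{2^a}{\prod_{i=1}^{3a}(x-\theta_i)}+\frac{4^b}{\prod_{i=1}^{3a+1}(x-\theta_i')},\qquad|\theta_i|,|\theta_i'|\le3 .
\]
For $x\le-4^j$, the second term divided by the first is $(2^{2j+1}/x)(1+O(j4^{-j}))$. This ratio tends to $-2$ at $x=-4^j$ and to $-\frac12$ at $x=-4^{j+1}$. So for large $j$ there is an $x_0<-4^j$ with $Z^0_{uv}(x_0)=0$.

Let $Q=x_0-Z^0_{uu}(x_0)$ and $k=-Q$. Since $|Z^0_{uu}(x_0)|\le2/(|x_0|-3)\le1$, we have $k\ge4^j-1$. Also $Z^0(x_0)+QI=x_0I$, so $x_0$ is a double eigenvalue of $M_Q$. In Step 1 above we have $M=M_Q-QI$, and hence $\lambda_1=\lambda_2=x_0-Q$. Using $\sum_i\psi_i(u)\psi_i(v)=0$ and \eqref{eq:tail},
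\[
|U(t)_{u,v}|=\Bigl|\sum_{i\ge3}(e^{it\lambda_i}-e^{it\lambda_1})\psi_i(u)\psi_i(v)\Bigr|\le2\beta\le\frac4{(k-3)^2}.\qedhere
\]
\end{proof}

We now drop all assumptions on the degrees. The matrix $L_k$ is a multiple of $A\cos s+D\sin s$, where $s=\arctan k$. By Rellich's theorem \cite[Chapter II, \S6]{kato},
\[
A\cos s+D\sin s=\sum_{j=1}^r\theta_j(s)\Pi_j(s),
\]
where the $\theta_j$ are distinct analytic functions on $\R$, and the $\Pi_j$ are analytic, mutually orthogonal projections with sum $I$. Writing $z^l=\prod_jz_j^{l_j}$, define
\begin{gather*}
\Lambda=\Bigl\{l\in\Z^r:\sum_jl_j=0,\ \sum_jl_j\theta_j\equiv0\Bigr\},\qquad
\cT=\{z\in(S^1)^r:z^l=1\text{ for all }l\in\Lambda\},\\
h_s(z)=\sum_jz_j\Pi_j(s)_{u,v},\qquad \Phi(s)=\max_{z\in\cT}|h_s(z)| .
\end{gather*}
The compact group $\cT$ does not depend on $s$, so $\Phi$ is continuous.

\begin{theorem}\label{thm:limit}
We have $F(k)\le\Phi(\arctan k)$ for all $k$. For each $\ep>0$, all but finitely many real $k$ satisfy $F(k)>\Phi(\arctan k)-\ep$. In particular,
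\[
\lim_{k\to\pm\infty}F(k)=\Phi(\pm\pi/2).
\]
Write $\Pi_j=\Pi_j(\pm\pi/2)$ and $S=\{j:\Pi_je_u\ne0\}$. The limit is $1$ if and only if there are signs $\sigma_j$ such that $\Pi_je_v=\sigma_j\Pi_je_u$ for all $j$, and $\sigma^l=1$ for every $l\in\Lambda$ supported on $S$. The same statements hold with any real symmetric matrix in place of $D$.
\end{theorem}

\begin{proof}
The curve $z(t)=(e^{it\theta_j(s)})_j$ lies in $\cT$, which gives the upper bound.

Fix a positive integer $N$. The function $|h_s|^{2N}$ is a linear combination of the finitely many characters $z^l$ with $\sum l_j=0$ and $\sum|l_j|\le2N$. The Haar mean of $z^l$ over $\cT$ is $1$ if $l\in\Lambda$ and $0$ otherwise. Its time average along $z(t)$ is $1$ if $\sum l_j\theta_j(s)=0$ and $0$ otherwise. For each of these $l$ outside $\Lambda$, the analytic function $\sum l_j\theta_j$ has finitely many zeros in $[-\pi/2,\pi/2]$. So the two means of $|h_s|^{2N}$ agree for all but finitely many $k$, and then
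\[
F(k)\ge\|h_s\|_{L^{2N}(\cT)} .
\]
The right side is continuous in $s$ and increases to $\Phi(s)$ as $N\to\infty$. By Dini's theorem the convergence is uniform on $[-\pi/2,\pi/2]$. This proves the lower bound and the limit.

Finally, at $s=\pm\pi/2$ we have $|h_s(z)|\le\sum_j\|\Pi_je_u\|\,\|\Pi_je_v\|\le1$. Equality holds throughout exactly when $\Pi_je_v=\sigma_j\Pi_je_u$ for all $j$ and $\sigma_jz_j$ is constant on $S$. Since $\cT$ contains the constant vectors, such a $z$ exists exactly when $(\sigma_j)_{j\in S}$ lies in the projection of $\cT$ to the coordinates in $S$. That projection is the closed group whose annihilator consists of the $l\in\Lambda$ supported on $S$.
\end{proof}

\section{Unit-Fidelity Transfer with $L_k$}\label{sec:unit}

Let $\cF(Q)$ be the peak fidelity of $M_Q=A+Q(E_u+E_v)$ on any connected graph. For a two-degree graph, $F(k)=\cF(k(d_1-d_2))$. If $\co(u,v)<\infty$, then by \eqref{eq:diag} some eigenprojection of $M_Q$ has different diagonal entries at $u$ and $v$. The Cauchy--Schwarz inequality then gives $\cF(Q)<1$ for every $Q$.

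So assume $\co(u,v)=\infty$, that is, $Z^0_{uu}=Z^0_{vv}$. The spectral decomposition of $A_W$ gives
\[
f_\pm(x):=x-Z^0_{uu}(x)\mp Z^0_{uv}(x)=x\mp A_{uv}-\sum_\theta\frac{r^\pm_\theta}{x-\theta},\qquad r_\theta^\pm>0,
\]
where each sum runs over a set of eigenvalues of $A_W$. Write $f_\pm=p_\pm/q_\pm$ with $p_\pm,q_\pm$ monic and coprime. These polynomials are rational and their roots are eigenvalues of $A$ or $A_W$, so they lie in $\Z[x]$. Let $n_\pm$ be the degree of $p_\pm$ and $T_\pm$ the sum of its roots. The polynomials
\[
P_\pm=p_\pm-Qq_\pm
\]
are those of \cite{ekl}, and their root sums are $T_\pm+Q$. Since $G$ is connected, $f_+\ne f_-$.

On each component of its real domain, $f_\pm$ increases from $-\infty$ to $\infty$ with $f_\pm'\ge1$. Hence $P_+$ and $P_-$ have simple roots $\lambda_1>\dots>\lambda_{n_+}$ and $\mu_1>\dots>\mu_{n_-}$. These roots interlace the respective poles and are increasing analytic functions of $Q\in\R$. By Lemma~\ref{lem:schur},
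\[
(x-M_Q)^{-1}_{uu}\pm(x-M_Q)^{-1}_{uv}=\frac1{f_\pm(x)-Q}.
\]
So the roots are eigenvalues of $M_Q$, and taking residues gives
\begin{equation}\label{eq:amp}
(e^{itM_Q})_{u,v}=\frac12\sum_iw_ie^{it\lambda_i}-\frac12\sum_jw_j'e^{it\mu_j},\qquad w_i=\frac1{f_+'(\lambda_i)},\quad w'_j=\frac1{f_-'(\mu_j)} .
\end{equation}
Each family of weights is positive with sum $1$. For large positive $Q$, Weyl's inequality places $\lambda_1,\mu_1$ within $\rho$ of $Q$ and all other roots in $[-\rho,\rho]$.

A \emph{relation at $Q$} is a list of integers $a_i,b_j$ with
\[
\sum_ia_i\lambda_i(Q)=\sum_jb_j\mu_j(Q),\qquad\sum_ia_i=\sum_jb_j .
\]
Call it \emph{odd} if $\sum_ia_i$ is odd. By Lemma~\ref{lem:kron}, $\cF(Q)=1$ if and only if there is no odd relation at $Q$.

\begin{lemma}[\cite{ekl}]\label{lem:trace}
Let $Q$ be rational. If $P_+$ and $P_-$ are irreducible over $\Q$ and $(T_++Q)/n_+\ne(T_-+Q)/n_-$, then $\cF(Q)=1$.
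\end{lemma}

\begin{proof}
Averaging a relation over the Galois group replaces each root by the mean of the roots of its polynomial. The two means differ, so $\sum a_i=\sum b_j=0$.
\end{proof}

\begin{definition}
For index sets $I,J$ put $\Sigma_{I,J}=\sum_{i\in I}\lambda_i-\sum_{j\in J}\mu_j$. The pair $u,v$ is \emph{obstructed} if $\Sigma_{I,J}$ vanishes identically in $Q$ for some $I,J$ of the same odd size.
\end{definition}

\begin{theorem}\label{thm:dichotomy}
Suppose that $\co(u,v)=\infty$.
\begin{enumerate}[(1)]
\item If the pair is obstructed, then $\cF(Q)<1$ for every real $Q$. Moreover, there is a $C_0>0$ with $\cF(Q)\le1-C_0/Q^2$ for all large $|Q|$.
\item If it is not obstructed, then $\cF(Q)=1$ for every transcendental $Q$ and for all but finitely many integers $Q$. Moreover, for each $\ep>0$, all but finitely many real $Q$ satisfy $\cF(Q)>1-\ep$.
\item If the pair is obstructed, then $n_+=n_-$, $T_+=T_-$, and $n_+$ is not a power of two. If $n_+=n_-$ is odd and $T_+=T_-$, then the pair is obstructed.
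\end{enumerate}
\end{theorem}

The first claim of (1) is a parity obstruction of the kind found in \cite{kly,vb}. The main point is (2), which says that nothing else can prevent unit fidelity at large integers. We begin by finding the relations that hold for all $Q$.

\begin{lemma}\label{lem:blocks}
The roots can be partitioned into blocks $(I_1,J_1),\dots,(I_r,J_r)$ with
\[
|I_s|=n_+/r,\qquad|J_s|=n_-/r,\qquad\Sigma_{I_s,J_s}\equiv(T_+-T_-)/r,
\]
so that the following holds. If $\sum a_i\lambda_i-\sum b_j\mu_j$ is constant in $Q$, then the coefficients $a_i,b_j$ within each block are all equal.
\end{lemma}

\begin{proof}
Regard $Q$ as a variable. The functions $\lambda_i,\mu_j$ generate a splitting field of $P_+P_-$ over $\R(Q)$. Let $\Gamma$ be its Galois group. Each of $P_\pm$ is irreducible, being linear in $Q$ with coprime coefficients, and $P_+\ne P_-$. So the $\lambda_i$ and the $\mu_j$ form two disjoint orbits of $\Gamma$. Join $\gamma\lambda_1$ to $\gamma\mu_1$ for every $\gamma\in\Gamma$, and let the blocks be the components of this bipartite graph. The group permutes the blocks transitively, which gives their sizes.

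Since $\lambda_1$ and $\mu_1$ share a block, every $\Sigma_{I_s,J_s}$ is bounded as $Q\to+\infty$. The coefficients of $\prod_s(y-\Sigma_{I_s,J_s})$ are fixed by $\Gamma$ and integral over $\R[Q]$, so they are polynomials in $Q$. Being bounded, they are constant. Thus the $\Sigma_{I_s,J_s}$ are real constants. They are conjugate under $\Gamma$, hence equal, and their sum is $T_+-T_-$.

Now let $\sum a_i\lambda_i-\sum b_j\mu_j$ be constant, and consider an edge $\lambda_i=\gamma\lambda_1$, $\mu_j=\gamma\mu_1$. Applying $\gamma^{-1}$ shows that $a_i\lambda_1-b_j\mu_1$ is bounded as $Q\to+\infty$. So $a_i=b_j$ along every edge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(1) Let $\Sigma_{I,J}\equiv0$ with $|I|=|J|=\nu$ odd. Fix $t$, let $\varphi$ be an argument of \eqref{eq:amp}, and put $\alpha_i=t\lambda_i-\varphi$ and $\alpha_j'=t\mu_j+\pi-\varphi$. Then
\[
1-|(e^{itM_Q})_{u,v}|=\frac12\sum_iw_i(1-\cos\alpha_i)+\frac12\sum_jw_j'(1-\cos\alpha_j').
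\]
Since $\sum_I\alpha_i-\sum_J\alpha'_j=-\nu\pi$, one of these $2\nu$ angles is at distance at least $\pi/(2\nu)$ from $2\pi\Z$. If $w_{\min}$ is the smallest weight, it follows that
\begin{equation}\label{eq:loss}
1-\cF(Q)\ge\frac{w_{\min}}2\Bigl(1-\cos\frac\pi{2\nu}\Bigr)>0 .
\end{equation}
As $|Q|\to\infty$, the weights of the two unbounded roots tend to $1$. Every other root tends to a pole $\theta$ and has weight $(r^\pm_\theta+o(1))/Q^2$. This proves (1).

(3) Suppose that one odd relation holds for all $Q$. By Lemma~\ref{lem:blocks} it has a single coefficient on each block. Let $\xi$ be the sum of these $r$ coefficients. Then $\xi n_+/r=\xi n_-/r$ is odd and $\xi(T_+-T_-)=0$. Hence $n_+=n_-$, $T_+=T_-$, and $n_+/r$ is odd, so each block witnesses an obstruction. Also $n_+/r\ne1$, since no $\lambda_i$ equals a $\mu_j$ identically. An obstruction is itself an odd relation for all $Q$, so the first claim of (3) follows. For the second, let $I,J$ be the full index sets.

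(2) We have just seen that an unobstructed pair has no odd relation that holds for all $Q$. Let $\phi=\sum a_i\lambda_i-\sum b_j\mu_j$ have integer coefficients. If $\phi\not\equiv0$, then $\phi$ satisfies a polynomial equation over $\Q[Q]$ with nonzero constant term, and that term vanishes at each zero of $\phi$. So a relation at a transcendental $Q$ holds identically, and $\cF(Q)=1$ there. The same argument over $\R[Q]$ shows that a nonconstant $\phi$ takes each value finitely often.

Apply Theorem~\ref{thm:limit} with $E_u+E_v$ in place of $D$. The continuous function $\Phi$ equals $1$ on a dense subset of $[-\pi/2,\pi/2]$, and hence on all of it. This gives the claim about real $Q$.

It remains to treat large integers $Q$. We take $Q>0$. For $Q<0$ the argument is the same, with the two smallest roots in place of $\lambda_1,\mu_1$. If $P_\pm$ is reducible over $\Q$, it has a nonconstant monic integer factor that omits the largest root. All roots of this factor lie in $[-\rho,\rho]$, so there are finitely many possible factors. Each divides $p_\pm-Qq_\pm$ for at most one $Q$, because $p_\pm$ and $q_\pm$ are coprime. Thus $P_+$ and $P_-$ are irreducible for all large integers $Q$. If $(n_+,T_+)\ne(n_-,T_-)$, the two means in Lemma~\ref{lem:trace} agree for at most one $Q$, and we are done.

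Suppose then that $n_+=n_-$ and $T_+=T_-$, and put $N=2n_+$. We show that every relation at a large integer $Q$ holds identically. The Galois group $\Gamma_Q$ of $P_+P_-$ over $\Q$ acts transitively on each of the two index sets. For each $\gamma\in\Gamma_Q$, join $\gamma(1)$ in the first set to $\gamma(1)$ in the second. As $(I,J)$ runs over the components of this graph, the numbers $\Sigma_{I,J}(Q)$ are algebraic integers permuted by $\Gamma_Q$. They have absolute value at most $N\rho$, because $\lambda_1$ and $\mu_1$ lie in the same component. Their degrees are at most $N$, so they belong to a finite set independent of $Q$.

There are finitely many functions $\Sigma_{I,J}$, and each nonconstant one takes values in this set finitely often. So, for large $Q$, the function $\Sigma_{I,J}$ is constant for every component $(I,J)$. By Lemma~\ref{lem:blocks}, each component is a union of blocks. Hence $|I|=|J|$ and $\Sigma_{I,J}\equiv0$.

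Now take any relation at $Q$. Subtract integer multiples of the relations $\Sigma_{I,J}\equiv0$ so that each component contains a zero coefficient. Let $H$ be the largest absolute value of the remaining coefficients $a_i,b_j$. For the edge $(i,j)$ defined by $\gamma$, applying $\gamma^{-1}$ to the remaining relation gives
\[
|a_i-b_j|\,Q\le N\rho H .
\]
Every coefficient is joined to a zero coefficient by at most $N$ edges, so $H\le N^2\rho H/Q$. For $Q>N^2\rho$ this forces $H=0$. The original relation therefore holds identically, and so it is not odd.
\end{proof}

\begin{corollary}\label{cor:unit}
For a two-degree graph, the following are equivalent:
\begin{enumerate}[(i)]
\item $F(k)=1$ for some real $k$;
\item $\co(u,v)=\infty$ and the pair is not obstructed;
\item $F(k)=1$ for every transcendental $k$ and all but finitely many integers $k$.
\end{enumerate}
When they hold, the set $\{k\in\R:F(k)\le1-\ep\}$ is finite for every $\ep>0$.
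\end{corollary}

\begin{proof}
The map $k\mapsto k(d_1-d_2)$ is injective and preserves integers and transcendental numbers. Apply Theorem~\ref{thm:dichotomy} and the first paragraph of this section.
\end{proof}

For paths, the values of $k$ can be made explicit and independent of the length. The proof follows the usual method for finding the cyclotomic factors of a Salem polynomial.

\begin{theorem}\label{thm:path}
Let $u,v$ be the endpoints of the path $P_n$, $n\ge3$. Then $F(k)=1$ for every integer $k$ with $|k|\ge3$. The same holds for $k=a/b$, where $b$ is an odd prime and $a$ is an integer with $0<|a|<b$. Each integer with $|k|\le2$ fails for some $n$.
\end{theorem}

\begin{proof}
The path is bipartite, so we may take $Q=|k|$. The matrix $M_Q$ is tridiagonal, and its eigenvectors do not vanish at the endpoints. Hence $P_+$ and $P_-$ are its characteristic polynomials on symmetric and antisymmetric vectors. For even $n$ they have degree $n/2$ and root sums $Q\pm1$. For odd $n$ they have degrees $(n\pm1)/2$ and root sum $Q$. The means differ when $Q\ne0$, so by Lemma~\ref{lem:trace} it is enough to prove irreducibility.

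Suppose that one of $P_\pm$ is reducible. We claim that it has a nonconstant monic integer factor with all roots in $[-2,2]$. If $Q\ge3$ is an integer, take a factor omitting the largest root. Its roots exceed their values at $Q=0$ and lie below a pole of $f_\pm$, so they are in $[-2,2]$. If $Q=|a|/b$, then $M_Q$ is nonnegative with row sums at most $2$, so all its eigenvalues are in $[-2,2]$. The integer polynomial $bP_\pm$ has prime leading coefficient, and Gauss's lemma gives a monic factor.

By a theorem of Kronecker \cite{kronecker}, a root of such a factor equals $z+z^{-1}$ for a root of unity $z$. Extend the corresponding eigenvector $\psi$ by $\psi(0)=Q\psi(1)$ and $\psi(n+1)=Q\psi(n)$. Then
\[
\psi(j-1)+\psi(j+1)=(z+z^{-1})\psi(j)\quad(1\le j\le n),\qquad\psi(n+1-j)=\pm\psi(j).
\]
If $z^2=1$, then $\psi(j)$ is proportional to $z^j$ or to $z^j(n+1-2j)$. So $Q=1$ or $Q=(n+1)/(n-1)$. Both lie in $[1,2]$, which is excluded. Otherwise $\psi(j)$ is proportional to $z^j\pm z^{n+1-j}$, and
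\[
Q\,z\,(1\pm z^{n-1})=1\pm z^{n+1},
\]
where both sides are nonzero. Take norms from $\Q(z)$, a field of degree $\nu$, say. The absolute norms of $1\pm z^{n-1}$ and $1\pm z^{n+1}$ are integers between $1$ and $2^\nu$, and $Q^\nu$ is their ratio. So the numerator and denominator of $Q$ in lowest terms are both at most $2$, a contradiction.

For the last claim, $k=0$ fails on $P_8$ \cite{gkss}. For $Q=1$ on $P_3$, we have $\lambda_1=2$, $\lambda_2=-1$ and $\mu_1=1$, and the relation $2\lambda_1+\lambda_2=3\mu_1$ is odd. For $Q=2$ on $P_{14}$, the vector $\psi(j)=\cos(j\pi/3)$ is antisymmetric with eigenvalue $1$. The seven $\lambda_i$ sum to $3$ and the seven $\mu_j$ sum to $1$. Hence
\[
3\sum_i\lambda_i=9\cdot1+2\sum_{\mu_j\ne1}\mu_j .
\]
The coefficients on each side sum to $21$, so this relation is odd.
\end{proof}

\begin{example}
Let $G=K_{2,n-2}$ with $n\ge5$, and let $u,v$ form the part of size two. Here $\delta=n-2$, $\rho=\sqrt{2(n-2)}$, $g=n-4$ and $c=\infty$. For $\ep\le1$, Theorem~\ref{thm:bound}(b) gives $F(k)>1-\ep$ whenever
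\[
|k|>\frac{4\sqrt{2(n-2)}}{(n-4)\sqrt\ep}.
\]
This is smaller than the threshold in \cite{shi} by the factor $2\sqrt2\,(n-2)$, and it tends to zero as $n$ grows.

We also have $P_+=x^2-Qx-2(n-2)$ and $P_-=x-Q$. For an integer $k$, the polynomial $P_+$ is reducible only if $s(|Q|+s)=2(n-2)$ for a positive integer $s$. If $|k|\ge2$, this forces $s=1$, and then $n-4$ divides $3$. By Lemma~\ref{lem:trace}, $F(k)=1$ for all $n\ge8$ and all integers $|k|\ge2$.
\end{example}

\begin{example}
For the endpoints of $P_n$ we have $\delta=g=\tau=1$, $\rho<2$ and $c=\infty$. For every real $|k|\ge8$, Theorem~\ref{thm:bound}(b) gives fidelity at least $1-2/(|k|-2)^2$ before time $2\pi(|k|+2)^{n-2}$. The bound in \cite{shi} needs $k=143$ to guarantee fidelity $0.9$, with time bound $2\pi\cdot145^{\,n-2}$. Here $k=8$ guarantees fidelity above $0.94$ before time $2\pi\cdot10^{\,n-2}$. With no limit on the time, $k=3$ and $k=1/3$ both give peak fidelity $1$.
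\end{example}

\begin{example}\label{ex:sharp}
Take disjoint two-element sets $X_i,X_i'$ for $i=1,2,3$. Join $u$ to all vertices of the $X_i$ and $v$ to all vertices of the $X'_i$. For each $i$, add three vertices, with neighborhoods
\[
X_i\cup X_i',\qquad\bigcup_{j\ne i}X_j,\qquad\bigcup_{j\ne i}X'_j .
\]
Glue any number of copies of this graph along $u$ and $v$. The result is a bipartite two-degree graph with $d_2=4$, with $\delta=d_1$ any positive multiple of $6$, and with an automorphism exchanging $u$ and $v$. The vectors $B(e_u+e_v)$ and $B(e_u-e_v)$ are supported on one part, and are eigenvectors of $A_W^2$ with eigenvalues $12$ and $8$. Therefore
\[
f_+(x)=x-\frac{\delta x}{x^2-12},\qquad f_-(x)=x-\frac{\delta x}{x^2-8}.
\]
So $n_\pm=3$ and $T_\pm=0$. The pair is obstructed, and no $k$ gives peak fidelity $1$. Every $r_\theta^\pm$ equals $\delta/2$, and $\frac14(1-\cos\frac\pi6)>\frac1{30}$. By \eqref{eq:loss} and Theorem~\ref{thm:bound}, for all large $K=|k|(\delta-4)$,
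\[
\frac{\delta}{30K^2}\le1-F(k)\le\frac{2\delta}{(K-\rho)^2}.
\]
Thus the first error term of Theorem~\ref{thm:bound} is asymptotically optimal up to an absolute constant.
\end{example}

\section*{Conclusion}

High-fidelity transfer with $L_k$ does not require the other vertices to share a degree. When $u,v$ are the only vertices of their degree, it is enough that $c\ge d$ and that the shortest paths do not cancel. The loss of fidelity is then $O(k^{-2})$, and this rate is sharp. In a two-degree graph with a cospectral pair, either the loss has exactly this order, or it vanishes at all large integers $k$. The unit-fidelity results come with no bound on the readout time. We also do not know whether Corollary~\ref{cor:unit} has an analogue for arbitrary degree sequences.

\end{document}
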